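\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\FS}{\mathsf{FS}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Star}{\mathsf{Star}}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Product Formula for the Spectral Gap of Friends-and-Strangers Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

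\begin{abstract}
Given $n$-vertex graphs $X$ and $Y$, the friends-and-strangers graph $\FS(X,Y)$ records how the vertices of $Y$ can be rearranged on the vertices of $X$ by swaps that use an edge of each graph. Write $\lambda$ for the spectral gap of the Laplacian. Aldous' spectral gap conjecture, proved by Caputo, Liggett, and Richthammer, says that $\lambda(\FS(X,K_n))=\lambda(X)$. We extend this identity asymptotically from $K_n$ to arbitrary expanders. If $X$ is any connected graph, $Y$ is any expander, and $\delta(X)\Delta(Y)\gg n(\log n)^7$, then the spectral gap of $\FS(X,Y)$ is
\[(1+o(1))\frac{\lambda(X)\lambda(Y)}{n}\]
once a negligible number of edges are added; this correction cannot be avoided. Under the weaker condition $\delta(X)\Delta(Y)\geq Cn\log n$, we show that one component of $\FS(X,Y)$ contains almost all vertices and that the random walk from a typical vertex mixes in time $O(n(\log n)^8/(\lambda(X)\lambda(Y)))$. There is no giant component when $\Delta(X)\Delta(Y)\leq cn/\log n$. Thus, the transition at degree $n^{1/2+o(1)}$ that Alon, Defant, and Kravitz found for the connectedness of random pairs governs the giant component for all pairs of expanders.
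\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $X$ and $Y$ be simple graphs with $n$ vertices each. We regard the vertices of $X$ as positions, the vertices of $Y$ as people, and the edges of $Y$ as friendships. The \emph{friends-and-strangers graph} $\FS(X,Y)$ of Defant and Kravitz \cite{DK} has a vertex for each bijection $\sigma:V(X)\to V(Y)$. It joins $\sigma$ to $\sigma\circ(a\,\,b)$ whenever $\{a,b\}\in E(X)$ and $\{\sigma(a),\sigma(b)\}\in E(Y)$; such a move is a \emph{friendly swap across $\{a,b\}$}. The graphs $\FS(X,K_n)$ are the Cayley graphs of $\mathfrak S_n$ generated by transpositions, and the graphs $\FS(\Star_n,Y)$ are Wilson's sliding puzzles \cite{Wilson}.

Most work on these graphs concerns connectedness. Alon, Defant, and Kravitz \cite{ADK} showed that for independent $X,Y\in\mathcal G(n,p)$, the threshold is $p=n^{-1/2+o(1)}$. Following work of Milojevi\'c \cite{Milojevic} and of Wang and Chen \cite{WangChen}, the order of the threshold was determined by Baldissera, Dias do Couto, Griffiths, and Moreira \cite{BDGM} and by Krishnan \cite{Krishnan}: connectedness appears when the product of the average degrees has order $n\log n$. For deterministic graphs, the sharp minimum-degree conditions require one of the two degrees to be at least about $3n/5$ \cite{ADK,Bangachev,Mawhinney}. Pseudorandomness does not close the gap between these two regimes. For example, a Paley graph $P$ has degree $(n-1)/2$ and essentially optimal eigenvalues, but an isomorphism from $P$ to its complement is an isolated vertex of $\FS(P,P)$.

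Such examples involve very special bijections, so it is natural to ask how $\FS(X,Y)$ looks from a typical one. Alon, Defant, and Kravitz \cite[Section~7]{ADK} asked whether random pairs exhibit a giant component phenomenon, and they proposed the study of random walks on $\FS(X,Y)$. Throughout this paper, the \emph{random walk} on a graph $G$ runs in continuous time and crosses each incident edge at rate $1$. Its rate of convergence to the uniform distribution is the \emph{spectral gap} $\lambda(G)$, the second-smallest eigenvalue of the Laplacian of $G$.

The walk on $\FS(X,K_n)$ is the interchange process on $X$. The central result about it, conjectured by Aldous and proved by Caputo, Liggett, and Richthammer \cite{CLR}, is that
\begin{equation}\label{eq:aldous}
\lambda(\FS(X,K_n))=\lambda(X)\quad\text{for every graph }X.
\end{equation}
Its mixing time is $O((\log n)^2/\lambda(X))$; see \cite{AlonKozma,GilAlon}. The walk on the $15$-puzzle, where one graph is a star and the other is a grid or torus, is also well understood \cite{MorrisRaymer,ChuHough,Cutoff}. Our aim is to analyze the walk when neither graph has a special form.

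\subsection{Main results}

For $n$-vertex graphs $X$ and $Y$, let
\[\gamma=\gamma(X,Y)=\frac{\lambda(X)\lambda(Y)}{n}.\]
We will see that $\lambda(\FS(X,Y))\leq\gamma$ always. Since $\lambda(K_n)=n$, the identity \eqref{eq:aldous} says that equality holds when $Y$ is complete. The Paley example shows that equality can fail badly because of a few exceptional bijections, so we use a version of the spectral gap that disregards them.

\begin{definition}
A \emph{repair} of $\FS(X,Y)$ is a graph obtained from it by adding at most $n^{-20}\cdot n!$ edges. Let $\lambda^*(X,Y)$ be the largest spectral gap of a repair of $\FS(X,Y)$.
\end{definition}

Any larger constant could replace $20$. Let $\delta(G)$ and $\Delta(G)$ be the minimum and maximum degrees of $G$. Let $\lambda^+(G)$ be the least eigenvalue of the signless Laplacian, which is the sum of the degree matrix and the adjacency matrix. We call $G$ an \emph{$\eps$-expander} if
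\[\min\{\lambda(G),\lambda^+(G)\}\geq\eps\Delta(G)>0.\]
For a $d$-regular graph, this is the usual requirement that all nontrivial adjacency eigenvalues have absolute value at most $(1-\eps)d$. The condition on $\lambda^+$ rules out the parity obstruction that arises when $X$ and $Y$ are both bipartite \cite[Proposition~2.5]{ADK}. Our main result is the following product formula.

\begin{theorem}\label{thm:gap}
There is an absolute constant $C$ such that the following holds whenever $0<\eps\leq1$ and $0<\eta\leq1/2$. If $X$ is a connected $n$-vertex graph, $Y$ is an $n$-vertex $\eps$-expander, and
\[\delta(X)\Delta(Y)\geq\left(\frac{2}{\eps\eta}\right)^Cn(\log n)^7,\]
then
\[(1-\eta)\frac{\lambda(X)\lambda(Y)}{n}\leq\lambda^*(X,Y)\leq(1+\eta)\frac{\lambda(X)\lambda(Y)}{n}.\]
\end{theorem}

No expansion is required of $X$: it can be very irregular, and it can have bridges or a large diameter. The parameter $\eps$ may tend to $0$ with $n$. If $Y$ is $d$-regular with nontrivial eigenvalues $o(d)$, then the formula becomes $(1+o(1))(d/n)\lambda(X)$. In this case, forbidding all but a $d/n$ fraction of the swaps has the same effect on the gap as slowing down time by that factor.

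The theorem determines the relaxation rate of the walk on $\FS(X,Y)$ itself, with no edges added.

\begin{corollary}\label{cor:cov}
Under the hypotheses of Theorem~\ref{thm:gap}, let $(\sigma_t)_{t\geq0}$ be the random walk on $\FS(X,Y)$ started at a uniformly random vertex. For every $f:V(\FS(X,Y))\to[-1,1]$ and every $t\geq0$,
\[\Cov(f(\sigma_0),f(\sigma_t))\leq e^{-(1-\eta)\gamma t}\Var(f)+n^{-10}.\]
On the other hand, there is such an $f$ with $\Var(f)=1/(n-1)$ for which this covariance is at least $e^{-\gamma t}\Var(f)$ for all $t\geq 0$.
\end{corollary}

Our second theorem concerns giant components and mixing. It applies as soon as the degree product reaches the order at which random pairs become connected.

\begin{theorem}\label{thm:giant}
Let $X$ and $Y$ be $n$-vertex graphs. If
\[\Delta(X)\Delta(Y)\leq\frac{n}{200\log n},\]
then every component of $\FS(X,Y)$ has $o(n!)$ vertices. There is an absolute constant $C$ such that if $X$ is connected, $Y$ is an $\eps$-expander, and
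\[\delta(X)\Delta(Y)\geq(2/\eps)^Cn\log n,\]
then $\FS(X,Y)$ has a component with at least $(1-n^{-5})n!$ vertices. In this case, for all but an $n^{-5}$ fraction of starting vertices, the random walk on $\FS(X,Y)$ is within total variation distance $n^{-5}$ of the uniform distribution at every time
\[t\geq(2/\eps)^C(\log n)^8\frac{n}{\lambda(X)\lambda(Y)}.\]
\end{theorem}

For a connected regular graph $X$ and an $\eps$-expander $Y$ with $\eps$ fixed, this locates the appearance of the giant component up to a factor $O((\log n)^2)$ in the degree product. It also contrasts with the worst-case behavior of friends-and-strangers graphs, whose components can have exponential diameter \cite{Jeong}.

The main difficulty is that $\FS(X,Y)$ generally has no symmetries, so the representation theory used for the interchange process does not apply to it directly. However, the swaps across the edges at one vertex $a$ of $X$ form a collection of sliding puzzles, and these are symmetric under permutations of the neighbors of $a$. We use this local symmetry to compare each puzzle with its unconstrained version. The comparison is asymptotically lossless on representations with a long first row, and it loses only a polylogarithmic factor on all others. Summing over $a$ produces a lower bound that lies in the group algebra of $\mathfrak S_n$. The representations on which we have lost something turn out to have eigenvalues large enough to absorb the loss, and \eqref{eq:aldous} handles the rest.

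\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects notation and known results. In Section~\ref{sec:puzzles}, we prove the two comparison inequalities for sliding puzzles. Section~\ref{sec:sampling} shows that random induced subgraphs of an expander inherit its spectral gap. We prove Theorem~\ref{thm:gap} and Corollary~\ref{cor:cov} in Section~\ref{sec:gap}, and we prove Theorem~\ref{thm:giant} in Section~\ref{sec:giant}. Section~\ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation and terminology}

\begin{itemize}
\item Logarithms are natural, and the constants implicit in $O(\cdot)$ are absolute.
\item We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. The subgraph of $G$ induced on $S$ is $G\vert_S$, and the subgraph induced on the complement of $S$ is $G-S$.
\item The group of permutations of a set $S$ is $\mathfrak S_S$. The set of points moved by a permutation $g$ is $\supp(g)$.
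\item Functions are real-valued, and inner products and norms use counting measure. For symmetric operators, $A\preceq B$ means that $B-A$ is positive semidefinite.
\item The Laplacian of $G$ is $L_G$, and $Q_G(f)=\langle f,L_Gf\rangle=\sum_{\{u,v\}\in E(G)}(f(u)-f(v))^2$.
\end{itemize}

We use some standard facts about a graph $G$ with $n\geq2$ vertices; see \cite{Fiedler}. All eigenvalues of $L_G$ are at most $n$. We have $\lambda(G)\leq\delta(G)+1$, and $\lambda(G)\geq n^{-2}$ if $G$ is connected. Furthermore,
\begin{equation}\label{eq:fiedler}
Q_G\geq\frac{\lambda(G)}{n}Q_{K_n}\qquad\text{and}\qquad\lambda(G-S)\geq\lambda(G)-|S|\quad\text{if }|S|\leq n-2.
\end{equation}
The diagonal of the signless Laplacian shows that $\lambda^+(G)\leq\delta(G)$. In particular, an $\eps$-expander satisfies $\delta(G)\geq\eps\Delta(G)$.

\subsection{Levels}

The irreducible representations $S^\nu$ of $\mathfrak S_d$ are indexed by the partitions $\nu$ of $d$. The \emph{level} of $S^\nu$ is $d-\nu_1$, the number of boxes below the first row. Any orthogonal representation of $\mathfrak S_d$ is the orthogonal direct sum of its \emph{level-$j$ subspaces}, where the level-$j$ subspace is the sum of all irreducible subrepresentations of level $j$. The projections onto these subspaces are given by central elements of the group algebra. We need three classical facts \cite{Diaconis}.

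\begin{enumerate}
\item[(R1)] By the branching rule, the restriction of $S^\nu$ to $\mathfrak S_{d'}$ contains $S^\mu$ exactly when the diagram of $\mu$ fits inside that of $\nu$. Thus, restriction never raises the level, and an irreducible representation of level at most $\ell$ has a nonzero vector fixed by $\mathfrak S_{d-\ell}$.
\item[(R2)] The sum of all transpositions acts on $S^\nu$ by the sum of the contents of the boxes of $\nu$. This scalar is at most $\sum_i\binom{\nu_i}{2}\leq d(\nu_1-1)/2$.
\item[(R3)] The level-$j$ subspace of the regular representation has dimension at most $\binom dj^2j!\leq d^{2j}$. Indeed, $\dim S^\nu\leq\binom dj\dim S^{(\nu_2,\nu_3,\ldots)}$ when $S^\nu$ has level $j$.
\end{enumerate}

\subsection{The interchange process}

The group $\mathfrak S_{V(X)}$ acts on functions of bijections $\sigma:V(X)\to V(Y)$ by $(gf)(\sigma)=f(\sigma\circ g)$. This is a copy of the regular representation. We write $f=\sum_jf^{(j)}$ for the decomposition of $f$ into levels; the component $f^{(0)}$ is the mean of $f$. The Laplacian of $\FS(X,K_n)$ is
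\[T_X=\sum_{\{a,b\}\in E(X)}(1-(a\,\,b)).\]
It lies in the group algebra, so it preserves each level.

Fix $f$, and put $d(a,b)=\langle f,(1-(a\,\,b))f\rangle\geq0$ for $a\neq b$. The \emph{octopus inequality} \cite[Theorem~2.3]{CLR} states that for each $w\in V(X)$ and all nonnegative weights $(c_a)_{a\neq w}$,
\begin{equation}\label{eq:octopus}
\sum_{\{a,b\}\not\ni w}c_ac_b\,d(a,b)\leq\Big(\sum_{a\neq w}c_a\Big)\sum_{a\neq w}c_a\,d(w,a).
\end{equation}
The next lemma comes from the doubling argument of G.~Alon and Kozma \cite{AlonKozma}; see also \cite{GilAlon}. We include a proof of the form that we need.

\begin{lemma}\label{lem:doubling}
If $X$ is a connected graph with $n\geq2$ vertices and $f$ lies in the level-$j$ subspace, then
\[\langle f,T_Xf\rangle\geq\frac{j\,\lambda(X)}{8\log(2n)}\|f\|^2.\]
\end{lemma}

\begin{proof}
For a symmetric stochastic matrix $P$ indexed by $V(X)$, let $e(P)=\sum_{\{a,b\}}P(a,b)d(a,b)$, summed over pairs of distinct vertices. Then $e(P^2)=\sum_w\sum_{\{a,b\}}P(w,a)P(w,b)d(a,b)$. Fix $w$, and write $e_w=\sum_{a\neq w}P(w,a)d(w,a)$. The pairs containing $w$ contribute $P(w,w)e_w$, and by \eqref{eq:octopus}, the other pairs contribute at most $(1-P(w,w))e_w$. Hence, $e(P^2)\leq\sum_we_w=2e(P)$.

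Take $P=I-L_X/n$, whose nontrivial eigenvalues lie in $[0,1-\lambda(X)/n]$. Let $r$ be a power of $2$ between $n\log(2n)/\lambda(X)$ and twice this number. Every entry of $P^r$ is at least $1/(2n)$, so
\[\frac{1}{2n}\sum_{\{a,b\}}d(a,b)\leq e(P^r)\leq r\,e(P)=\frac rn\langle f,T_Xf\rangle.\]
By (R2), the sum on the left is at least $(nj/2)\|f\|^2$.
\end{proof}

\section{Sliding Puzzles}\label{sec:puzzles}

Let $H$ be an $m$-vertex graph, and let $\Star_m$ have center $0$ and leaves $1,\ldots,m-1$. A vertex $\tau$ of $\FS(\Star_m,H)$ is a state of a sliding puzzle on $H$: the \emph{hole} is at $\tau(0)$, and \emph{tile} $i$ is at $\tau(i)$. Let $K$ be the complete graph on $V(H)$. For $J\in\{H,K\}$, write
\[\cE_J=Q_{\FS(\Star_m,J)}.\]
The group $\mathfrak S_{m-1}$ acts on both puzzles by relabeling the tiles. In this section, levels refer to this action. (The same decomposition is used for grids in \cite{Cutoff}.) Our goal is to compare $\cE_H$ with $(\lambda(H)/m)\cE_K$.

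\subsection{A sharp comparison on low levels}

\begin{proposition}\label{prop:low}
Let $H$ be a connected graph with $m\geq3$ vertices, let $0<\eta\leq1/4$, and let $\ell$ be an integer with $0\leq\ell\leq\eta^2\lambda(H)/9$. If $f$ lies in the sum of the subspaces of level at most $\ell$, then
\[\cE_H(f)\geq(1-2\eta)\frac{\lambda(H)}{m}\cE_K(f).\]
\end{proposition}

\begin{proof}
The difference of the two sides is the quadratic form of a symmetric operator that commutes with $\mathfrak S_{m-1}$. If this operator had a negative eigenvalue on the levels in question, then by (R1), it would have a corresponding eigenvector fixed by all permutations of the tiles $\ell+1,\ldots,m-1$. We may therefore assume that $f=f(v;x)$ depends only on $v=\tau(0)$ and $x=(\tau(1),\ldots,\tau(\ell))$.

Let $x_{-i}$ denote a placement of the first $\ell$ tiles other than tile $i$, and let $x^{i\to u}$ be its extension that puts tile $i$ at $u$. We separate the moves according to whether they involve one of the first $\ell$ tiles. This gives $\cE_J=(m-1-\ell)!\,(A_J+B_J)$ on functions of $(v;x)$, where
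\begin{align*}
A_J(f)&=\sum_x\ \sum_{\{u,v\}\in E(J-x)}\big(f(u;x)-f(v;x)\big)^2,\\
B_J(f)&=\sum_{i=1}^\ell\sum_{x_{-i}}\ \sum_{\{u,v\}\in E(J-x_{-i})}\big(f(u;x^{i\to v})-f(v;x^{i\to u})\big)^2.
\end{align*}
Write $f=\bar f+h$, where $\bar f(x)$ is the average of $f(v;x)$ over the $m-\ell$ possible locations of the hole. Put $S=\sum_{v,x}h(v;x)^2$, $\lambda=\lambda(H)$, and $\kappa=(\lambda-\ell)/m\leq1$. Applying \eqref{eq:fiedler} to the graphs $H-x$ and $H-x_{-i}$, we find that
\[A_H(f)\geq(\lambda-\ell)S,\qquad A_K(f)=(m-\ell)S\leq mS,\qquad B_H(\bar f)\geq\kappa B_K(\bar f).\]
For each $i$, each state $(v;x)$ appears in exactly one term of $B_K$. Thus, $B_H(h)\leq B_K(h)\leq2\ell S$. Since $\sqrt{B_H}$ and $\sqrt{B_K}$ are seminorms,
\[\sqrt{\kappa B_K(f)}\leq\sqrt{B_H(\bar f)}+\sqrt{2\ell S}\leq\sqrt{B_H(f)}+\sqrt{8\ell S}.\]
The inequality $(y+z)^2\leq y^2/(1-\eta)+z^2/\eta$ now yields $B_H(f)\geq(1-\eta)\kappa B_K(f)-8\ell S/\eta$. Our hypothesis gives $\ell+8\ell/\eta\leq\eta\lambda$ and $\kappa\geq(1-\eta)\lambda/m$. Consequently,
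\[A_H(f)+B_H(f)\geq(1-\eta)\lambda S+(1-\eta)^2\frac\lambda mB_K(f)\geq(1-2\eta)\frac\lambda m\big(A_K(f)+B_K(f)\big).\qedhere\]
\end{proof}

\subsection{A comparison on all levels}

The next proposition is a quantitative version of Wilson's theorem for expanders.

\begin{proposition}\label{prop:all}
There is an absolute constant $C_0$ such that if $H$ is an $m$-vertex $\eps$-expander with $\Delta(H)\geq(2/\eps)^{C_0}\log m$, then every function $f$ satisfies
\[\cE_H(f)\geq\frac{1}{(2/\eps)^{C_0}(\log m)^6}\cdot\frac{\lambda(H)}{m}\cE_K(f).\]
\end{proposition}

The proof is a comparison argument in the spirit of Diaconis and Saloff-Coste \cite{DSC}. As is classical for sliding puzzles \cite{KMS,ChuHough}, we obtain one $3$-cycle as a commutator and obtain others by conjugation. We first construct the walks along which the hole will travel.

\begin{lemma}\label{lem:walks}
Let $H$ be as in Proposition~\ref{prop:all}, with $C_0$ sufficiently large, and let $t=\lceil(2/\eps)\log m\rceil+2$. For every $\rho:E(H)\to[0,\infty)$, there is a function $\omega:V(H)\to[0,\infty)$ with
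\begin{equation}\label{eq:omega}
\sum_{v\in V(H)}\omega(v)^2\leq\frac{2}{\delta(H)}\sum_{e\in E(H)}\rho(e)^2
\end{equation}
that has the following property. Define the \emph{cost} of a walk to be the sum of $\rho$ over its edges plus the sum of $\omega$ over its vertices, with multiplicity. For all vertices $u,v$ (possibly equal) and every set $Z\subseteq V(H)\setminus\{u,v\}$ with $|Z|\leq13t$, there is a walk of length $2t+1$ from $u$ to $v$ that avoids $Z$ and has cost at most $200t(\omega(u)+\omega(v))$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(H)$ and $\delta=\delta(H)\geq\eps\Delta$. Let $P$ be the transition matrix of the discrete-time simple random walk on $H$, and let $\pi$ be its stationary distribution. Let $w(u)$ be the average of $\rho$ over the edges at $u$, and define
\[\omega=\frac1t\sum_{j\geq0}(1-1/t)^jP^jw.\]
Since $P$ is a contraction on $\ell^2(\pi)$, we have $\sum_v\deg(v)\omega(v)^2\leq\sum_v\deg(v)w(v)^2\leq2\sum_e\rho(e)^2$. This proves \eqref{eq:omega}. The definition also gives $\sum_{j=0}^tP^jw\leq4t\omega$ and $P^j\omega\leq(1-1/t)^{-j}\omega\leq8\omega$ for $j\leq t+1$. Hence, a simple random walk from $u$ with at most $t+1$ steps has expected cost at most $20t\omega(u)$.

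We next estimate transition probabilities. If $\sum_v\deg(v)\phi(v)=0$, then
\[Q_H(\phi)\geq\eps\Delta\min_c\sum_v(\phi(v)-c)^2\geq\eps\sum_v\deg(v)\phi(v)^2.\]
The bound on $\lambda^+(H)$ similarly gives $\sum_{\{u,v\}\in E(H)}(\phi(u)+\phi(v))^2\geq\eps\sum_v\deg(v)\phi(v)^2$ for every $\phi$. Therefore, the nontrivial eigenvalues of $P$ have absolute value at most $1-\eps$. The symmetric matrix with entries $\sqrt{\deg(u)/\deg(z)}\,P(u,z)$ has the same eigenvalues, and its columns have squared norm at most $1/\delta$. It follows that for $j\geq2$,
\[|P^j(u,z)-\pi(z)|\leq\sqrt{\frac\Delta\delta}\cdot\frac{(1-\eps)^{j-2}}{\delta}\leq\frac{(1-\eps)^{j-2}}{\eps^2\Delta}.\]
Also, $P(u,z)\leq1/(\eps\Delta)$ and $\pi(z)\leq1/(\eps m)$. Thus, a walk started outside $Z$ visits $Z$ within $t+1$ steps with probability at most
\[13t\left(\frac{2}{\eps^3\Delta}+\frac{t}{\eps m}\right).\]
Since $(1-\eps)^{t-2}\leq m^{-2}$, the total variation distance between $P^t(u,\cdot)$ and $P^{t+1}(v,\cdot)$ is at most $1/(\eps^2\Delta m)$. Because $m>\Delta\geq(2/\eps)^{C_0}\log m$, both of these bounds are at most $1/10$ when $C_0$ is large.

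Couple a $t$-step walk from $u$ and a $(t+1)$-step walk from $v$ so that their endpoints agree with probability at least $9/10$. By Markov's inequality and a union bound, with probability at least $1/2$ the endpoints agree, both walks avoid $Z$, and their costs are at most $200t\omega(u)$ and $200t\omega(v)$. Follow the first walk and then the reverse of the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Let $V=V(H)$. In this proof, $\mathfrak S_V$ acts isometrically on functions by $(gF)(\tau)=F(g^{-1}\circ\tau)$. For $v\in V$, let $f_v$ agree with $f$ on the states with the hole at $v$ and vanish elsewhere. For distinct $u,v\in V$, set
\[\rho(u,v)=\rho(v,u)=\|f_u-(u\,\,v)f_v\|.\]
Then $\cE_J(f)=\sum_{\{u,v\}\in E(J)}\rho(u,v)^2$ for $J\in\{H,K\}$. Apply Lemma~\ref{lem:walks} to the restriction of $\rho$ to $E(H)$. Let $\bar\omega$ be the root mean square of $\omega$, and put $\omega'=\omega+\bar\omega$. We will show that
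\begin{equation}\label{eq:pointwise}
\rho(u,v)=O\big(t^3(\omega'(u)+\omega'(v))\big)\quad\text{for all distinct }u,v\in V.
\end{equation}
Squaring, summing, and using \eqref{eq:omega} then gives $\cE_K(f)=O(t^6m\,\cE_H(f)/\delta(H))$. This suffices because $\lambda(H)\leq2\delta(H)$.

To a walk $W=(v_0,\ldots,v_r)$ in $H$, associate the permutation $g_W=(v_r\,\,v_{r-1})\cdots(v_1\,\,v_0)$. It sends $v_0$ to $v_r$ and moves only vertices of $W$. By the triangle inequality,
\begin{equation}\label{eq:transport}
\|f_{v_r}-g_Wf_{v_0}\|\leq\cost(W).
\end{equation}
Choose distinct vertices $o,z,y_1,y_2$ at which $\omega\leq2\bar\omega$; at least three quarters of the vertices qualify. For a permutation $g$ fixing $o$, let $\len(g)=\|gf_o-f_o\|$. Then $\len(gg')\leq\len(g)+\len(g')$ and $\len(g^{-1})=\len(g)$. If $W$ is a closed walk at $o$, then $\len(g_W)\leq\cost(W)$.

\smallskip
\noindent{\bf Step 1: Cycles.} Let $y\notin\{o,z\}$, and let $Z$ be a set of at most $6t+3$ vertices other than $o,z,y$. Use Lemma~\ref{lem:walks} and erase loops to obtain, in turn, paths from $o$ to $z$, from $z$ to $y$, and from $y$ to $o$. Apart from its endpoints, we require each path to avoid $Z\cup\{o,z,y\}$ and the earlier paths. At most $10t+6\leq13t$ vertices are forbidden each time. The result is a cycle $W$ through $o,z,y$ that avoids $Z$, has at most $6t+3$ vertices, and has cost $O(t\omega'(y))$. Viewing $W$ as a closed walk at $o$, we see that $g_W$ permutes $V(W)\setminus\{o\}$ cyclically.

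\smallskip
\noindent{\bf Step 2: $3$-cycles.} Take such a cycle through $o,z,y_1$ that avoids $y_2$. Then take one through $o,z,y_2$ that meets the first only in $o$ and $z$. The associated permutations $\alpha$ and $\beta$ satisfy $\supp(\alpha)\cap\supp(\beta)=\{z\}$. Let $x_1=\alpha(z)$ and $x_2=\beta(z)$. Since $\alpha$ agrees with $(z\,\,x_1)$ on $\supp(\beta)$,
\[c_z:=\alpha\beta\alpha^{-1}\beta^{-1}=(z\,\,x_1)\,\beta\,(z\,\,x_1)\,\beta^{-1}=(z\,\,x_1)(x_2\,\,x_1).\]
This is a $3$-cycle on $\{z,x_1,x_2\}$, and $\len(c_z)=O(t\bar\omega)$.

For $y\notin\{o,z,x_1,x_2\}$, use Step~1 to find a cycle $W$ through $o,z,y$ that avoids $x_1$ and $x_2$. Some power $g_W^j$ with $1\leq j\leq6t+3$ sends $z$ to $y$, and we set $c_y=g_W^jc_zg_W^{-j}$. For every $y\notin\{o,x_1,x_2\}$, we now have a $3$-cycle $c_y$ on $\{y,x_1,x_2\}$ with $\len(c_y)=O(t^2\omega'(y))$.

\smallskip
\noindent{\bf Step 3: Permutations fixing $o$.} Let $\xi=(x_1\,\,x_2)$. Any permutation $g$ fixing $o$ is a product of transpositions $(y\,\,x_1)$ with $y\in\supp(g)\setminus\{x_1\}$ in which each $y$ occurs at most twice. For $y\neq x_2$, we have $(y\,\,x_1)=c_y^{\pm1}\xi$ and $\xi c_y=c_y^{-1}\xi$. Moving all copies of $\xi$ to the right, we obtain $g=g'$ if $g$ is even and $g=g'\xi$ if $g$ is odd, where
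\[\len(g')=O\Big(t^2\sum_{y\in\supp(g)}\omega'(y)\Big).\]
By Lemma~\ref{lem:walks}, there is a closed walk $W$ at $o$ of length $2t+1$ and cost $O(t\bar\omega)$. The permutation $g_W$ is odd, and the sum of $\omega'$ over its support is $O(t\bar\omega)$. Taking $g=g_W$ above shows that $\len(\xi)=O(t^3\bar\omega)$. Hence, every $g$ fixing $o$ satisfies
\begin{equation}\label{eq:len}
\len(g)=O\Big(t^3\bar\omega+t^2\sum_{y\in\supp(g)}\omega'(y)\Big).
\end{equation}

\smallskip
\noindent{\bf Step 4: Moving the hole.} Let $v\neq o$, and take a walk $W$ from $o$ to $v$ of length $2t+1$ and cost $O(t\omega'(v))$. The permutation $g=(o\,\,v)g_W$ fixes $o$ and is supported on $W$. By \eqref{eq:transport} and \eqref{eq:len},
\[\rho(v,o)\leq\cost(W)+\len(g)=O(t^3\omega'(v)).\]
Finally, if $u,v,o$ are distinct, then the identity $(u\,\,v)(v\,\,o)=(u\,\,o)(u\,\,v)$ gives
\[\rho(u,v)\leq\rho(u,o)+\rho(v,o)+\len((u\,\,v)).\]
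One more application of \eqref{eq:len} proves \eqref{eq:pointwise}.
\end{proof}

\section{Random Induced Subgraphs}\label{sec:sampling}

For a random bijection $\sigma$, the people standing on $N[a]$ induce a random subgraph of $Y$. Ferber, Han, Mao, and Vershynin \cite{FHMV} used bounds for random submatrices to show that such subgraphs inherit the normalized second singular value of $Y$ up to a constant factor. We cannot afford a constant factor, and we need to treat the two ends of the spectrum separately.

\begin{lemma}\label{lem:sampling}
There is an absolute constant $C_1$ with the following property. Let $Y$ be a graph with $n\geq3$ vertices, let $2\leq m\leq n$, and put $s=m/n$ and $k=s\Delta(Y)$. Suppose that $0<\theta<1$ and $\theta^5k\geq C_1\log n$. If $U$ is a uniformly random $m$-subset of $V(Y)$, then with probability at least $1-n^{-22}$, the graph $H=Y\vert_U$ satisfies
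\[\Delta(H)\leq(1+\theta)k,\qquad\lambda(H)\geq s\lambda(Y)-\theta k,\qquad\lambda^+(H)\geq s\lambda^+(Y)-\theta k.\]
\end{lemma}

The proof uses two results of Tropp. The first is the matrix Chernoff bound \cite[Theorem~1.1]{TroppChernoff}. If $Z_1,\ldots,Z_r$ are independent positive semidefinite $n\times n$ matrices with $\|Z_i\|\leq b$ and $\|\sum_i\mathbb EZ_i\|\leq\mu$, then for $0<\theta<1$,
\begin{equation}\label{eq:chernoff}
\Pr\Big[\big\|\textstyle\sum_iZ_i\big\|\geq(1+\theta)\mu\Big]\leq n\exp\big(-\theta^2\mu/(3b)\big).
\end{equation}
The second is a consequence of \cite[Theorem~1.1]{TroppSub}. If $M$ is a symmetric $n\times n$ matrix, $R$ is diagonal with independent Bernoulli$(s)$ entries, and $p\geq2\log n\geq2$, then
\begin{equation}\label{eq:submatrix}
(\mathbb E\|RMR\|^p)^{1/p}=O\Big(p\max_{u,v}|M_{uv}|+\sqrt{sp}\,\max_v\|Me_v\|+s\|M\|\Big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
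After rescaling $\theta$, it is enough to obtain errors $O(\theta k)$. We instead put each vertex in $U$ independently with probability $s$ and show that the failure probability is at most $n^{-24}$. This suffices because $|U|=m$ with probability at least $1/(n+1)$. Let $R$ be the diagonal projection onto $U$, and write $\Delta=\Delta(Y)$. By the Chernoff bound, with probability at least $1-2ne^{-\theta^2k/3}$,
\begin{equation}\label{eq:degrees}
\big||N(v)\cap U|-s\deg_Y(v)\big|\leq\theta k\quad\text{for all }v\in V(Y).
\end{equation}

\smallskip
\noindent{\bf Claim:} Let $B$ be a symmetric matrix whose entries lie in $[-1,1]$ and whose columns have squared norm at most $3\Delta$. Suppose $B\preceq W$, where $W$ is diagonal with diagonal entries in $[-1,\Delta]$. With probability at least $1-ne^{-\theta^5k/9}-e^{-\theta^4k}$, every vector $x$ supported on $U$ satisfies
\[\langle x,Bx\rangle\leq s\langle x,Wx\rangle+O(\theta k)\|x\|^2.\]

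To prove the claim, let $W'=W+2\theta\Delta I$. Since $\theta\Delta\geq1$, we have $\theta\Delta I\preceq W'\preceq3\Delta I$. The matrix $M=(W')^{-1/2}B(W')^{-1/2}$ satisfies
\[M\preceq I,\qquad|M_{uv}|\leq\frac{1}{\theta\Delta},\qquad(M^2)_{vv}=\|Me_v\|^2\leq\frac{3}{\theta^2\Delta}.\]
Split its spectral decomposition as $M=M_++M_0+M_-$, where the three parts contain the eigenvalues in $(\theta,1]$, $[-\theta,\theta]$, and $(-\infty,-\theta)$. The matrices $M_+$ and $-M_-$ are positive semidefinite and are dominated by $M^2/\theta$. Therefore, their entries have absolute value at most $b=3/(\theta^3\Delta)$, and those of $M_0$ have absolute value at most $3b$.

The matrix $RM_+R$ has the same norm as $\sum_{v\in U}M_+^{1/2}e_ve_v^{\mathsf T}M_+^{1/2}$. The summands have norm at most $b$, and the expectation of the sum is $sM_+\preceq sI$. By \eqref{eq:chernoff}, we have $\|RM_+R\|\leq(1+\theta)s$ with probability at least $1-ne^{-\theta^5k/9}$.

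Next, apply \eqref{eq:submatrix} to $M_0$ with $p=\theta^4k$. Since $\|M_0e_v\|\leq\|Me_v\|$ and $\|M_0\|\leq\theta$, each of the three terms is $O(\theta s)$. By Markov's inequality, $\|RM_0R\|=O(\theta s)$ with probability at least $1-e^{-p}$. As $M_-\preceq0$, these two events imply $RMR\preceq(1+O(\theta))sR$. Evaluating at $(W')^{1/2}x$ proves the claim.

\smallskip
Let $A$ and $D$ be the adjacency and degree matrices of $Y$, and let $\mathbf 1$ be the all-ones vector. By the definitions of $\lambda$ and $\lambda^+$,
\[A-\frac{\lambda(Y)}{n}\mathbf 1\mathbf 1^{\mathsf T}\preceq D-\lambda(Y)I\qquad\text{and}\qquad-A\preceq D-\lambda^+(Y)I.\]
The claim applies to both inequalities because $\lambda(Y)\leq\delta(Y)+1\leq n$ and $\lambda^+(Y)\leq\delta(Y)$. For $x$ supported on $U$ and orthogonal to $\mathbf 1$, the first application and \eqref{eq:degrees} give
\[Q_H(x)=\sum_{v\in U}|N(v)\cap U|\,x_v^2-\langle x,Ax\rangle\geq\big(s\lambda(Y)-O(\theta k)\big)\|x\|^2.\]
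The second application bounds $\lambda^+(H)$ in the same way, and \eqref{eq:degrees} bounds $\Delta(H)$. The total failure probability is at most $n^{-24}$ if $C_1$ is large.
\end{proof}

\section{The Spectral Gap}\label{sec:gap}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
Let $X$ and $Y$ be any graphs with $n\geq2$ vertices. There is a function $f$ from $V(\FS(X,Y))$ to $[-1,1]$ with mean $0$, variance $1/(n-1)$, and $Q_{\FS(X,Y)}(f)=\gamma\|f\|^2$. Consequently, $\lambda(\FS(X,Y))\leq\gamma$ and $\lambda^*(X,Y)\leq\gamma+4n^{-19}$.
\end{proposition}

\begin{proof}
Let $\phi$ and $\psi$ be unit eigenvectors of $L_X$ and $L_Y$ that are orthogonal to the constants and have eigenvalues $\lambda(X)$ and $\lambda(Y)$. Define
\[f(\sigma)=\sum_{a\in V(X)}\phi(a)\psi(\sigma(a)).\]
This function has mean $0$, and $|f|\leq1$ by the Cauchy--Schwarz inequality. For a uniformly random $\sigma$, the expectation of $\psi(\sigma(a))\psi(\sigma(b))$ is $1/n$ if $a=b$ and $-1/(n(n-1))$ otherwise. It follows that $\|f\|^2=n!/(n-1)$.

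An edge of $\FS(X,Y)$ is specified by an edge $\{a,b\}$ of $X$, an edge $\{u,v\}$ of $Y$, and a placement of the other $n-2$ people. Across this edge, $f$ changes by $\pm(\phi(a)-\phi(b))(\psi(u)-\psi(v))$. Hence,
\[Q_{\FS(X,Y)}(f)=(n-2)!\,Q_X(\phi)Q_Y(\psi)=\gamma\|f\|^2.\]
Each added edge increases this quantity by at most $4$, which gives the bound on $\lambda^*(X,Y)$.
\end{proof}

If $X$ and $Y$ are connected, then $\gamma\geq n^{-5}$, so $\lambda^*(X,Y)\leq(1+4n^{-14})\gamma$. The hypothesis of Theorem~\ref{thm:gap} forces $n\geq2/\eta$, so its upper bound follows.

\subsection{Lower bound}

The following comparison with the interchange process drives both of our main theorems.

\begin{proposition}\label{prop:compare}
There is an absolute constant $C_2\geq2$ with the following property. Let $0<\eta\leq1/4$, let $X$ be an $n$-vertex graph, and let $Y$ be an $n$-vertex $\eps$-expander. Suppose that
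\[k:=\frac{\delta(X)\Delta(Y)}{n}\geq\left(\frac{2}{\eps\eta}\right)^{C_2}\log n,\]
and put $\ell=\lfloor\eta^2\eps k/18\rfloor$ and $\Gamma=(2/\eps)^{C_2}(\log n)^6$. There is a repair $G$ of $\FS(X,Y)$ such that every $f$ satisfies
\[Q_G(f)\geq\frac{\lambda(Y)}{n}\Bigg((1-3\eta)\sum_{j\leq\ell}\langle f^{(j)},T_Xf^{(j)}\rangle+\frac1\Gamma\sum_{j>\ell}\langle f^{(j)},T_Xf^{(j)}\rangle\Bigg).\]
\end{proposition}

We first deduce the lower bound in Theorem~\ref{thm:gap}. Apply the proposition with $\eta/3$ in place of $\eta$. If $C$ is large, then the hypothesis of the theorem ensures that $\ell\geq8\Gamma\log(2n)$. For $j>\ell$, Lemma~\ref{lem:doubling} gives
\[\frac1\Gamma\langle f^{(j)},T_Xf^{(j)}\rangle\geq\lambda(X)\|f^{(j)}\|^2.\]
For $1\leq j\leq\ell$, the identity \eqref{eq:aldous} gives $\langle f^{(j)},T_Xf^{(j)}\rangle\geq\lambda(X)\|f^{(j)}\|^2$. Therefore, $Q_G(f)\geq(1-\eta)\gamma\|f\|^2$ whenever $f^{(0)}=0$, which means that $\lambda(G)\geq(1-\eta)\gamma$.

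\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Put $q=\lambda(Y)/n\leq1$. Fix $a\in V(X)$, and let $m=|N[a]|$. Call an $m$-subset $U$ of $V(Y)$ \emph{good} if $H=Y\vert_U$ satisfies the conclusions of Lemma~\ref{lem:sampling} with $\theta=\eps\eta$, and call it \emph{bad} otherwise. Since $m\Delta(Y)/n\geq k$, that lemma applies when $C_2$ is large, so at most an $n^{-22}$ fraction of the $m$-subsets are bad. If $U$ is good, then $H$ is an $(\eps/2)$-expander and
\begin{equation}\label{eq:good}
\frac{\lambda(H)}{m}\geq(1-\eta)q,\qquad\lambda(H)\geq\frac{\eps k}{2},\qquad\Delta(H)\geq\lambda^+(H)\geq\frac{\eps k}{2}.
\end{equation}

Construct $G$ from $\FS(X,Y)$ as follows: whenever $\sigma(N[a])$ is bad, join $\sigma$ to $\sigma\circ(a\,\,b)$ for every $b\in N(a)$. This adds at most $n^2\cdot n^{-22}\cdot n!$ edges, so $G$ is a repair. Every edge of $G$ is a swap across an edge of $X$. Let $Q_a(f)$ be the part of $Q_G(f)$ that comes from swaps across edges containing $a$, and let $T_a=\sum_{b\in N(a)}(1-(a\,\,b))$. Then
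\begin{equation}\label{eq:stars}
\sum_aQ_a=2Q_G\qquad\text{and}\qquad\sum_aT_a=2T_X.
\end{equation}

Let $\Pi_a$ be the projection onto the levels at most $\ell$ for the action of the subgroup $\mathfrak S_{N(a)}$. This subgroup commutes with $T_a$, so $\Pi_a$ does as well. Define
\[\Psi_a=T_a\Big((1-3\eta)\Pi_a+\frac1\Gamma(1-\Pi_a)\Big).\]
We claim that
\begin{equation}\label{eq:local}
Q_a(f)\geq q\langle f,\Psi_af\rangle.
\end{equation}

Partition the bijections into classes according to their restrictions to $V(X)\setminus N[a]$. Both sides of \eqref{eq:local} are sums over the classes, so we may assume that $f$ is supported on one class. On this class, the set $U=\sigma(N[a])$ is constant. We identify the class with the set of states of the puzzle on $H=Y\vert_U$, where $a$ is the center of the star and its neighbors are the tiles. Then $\langle f,T_af\rangle=\cE_K(f)$.

If $U$ is bad, then $Q_a(f)=\cE_K(f)$, and \eqref{eq:local} holds because $q\Psi_a\preceq T_a$. Suppose that $U$ is good. Relabeling the tiles is a symmetry of the puzzle, so
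\[Q_a(f)\geq\cE_H(f)=\cE_H(\Pi_af)+\cE_H((1-\Pi_a)f).\]
By \eqref{eq:good}, we have $\ell\leq\eta^2\lambda(H)/9$. Proposition~\ref{prop:low} shows that the first term on the right is at least $(1-3\eta)q\,\cE_K(\Pi_af)$. If $C_2$ is large, then \eqref{eq:good} also allows us to apply Proposition~\ref{prop:all} with $\eps/2$ in place of $\eps$, and the second term is at least $(q/\Gamma)\cE_K((1-\Pi_a)f)$. This proves \eqref{eq:local}.

Unlike $Q_a$, the operator $\Psi_a$ comes from the group algebra of $\mathfrak S_{V(X)}$. It therefore preserves the level subspaces of this larger group, and
\[\langle f,\Psi_af\rangle=\sum_j\langle f^{(j)},\Psi_af^{(j)}\rangle.\]
If $j\leq\ell$, then (R1) implies that $\Pi_af^{(j)}=f^{(j)}$, so $\Psi_af^{(j)}=(1-3\eta)T_af^{(j)}$. If $j>\ell$, then we use the inequality $\Psi_a\succeq T_a/\Gamma$, which holds because $1-3\eta\geq1/4\geq1/\Gamma$. Summing \eqref{eq:local} over $a$ and using \eqref{eq:stars} completes the proof.
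\end{proof}

\subsection{Decay of correlations}

A stationary walk is unlikely to notice a repair for a long time.

\begin{lemma}\label{lem:coupling}
Let $G$ be a repair of $\FS(X,Y)$. The random walks on $G$ and $\FS(X,Y)$, started at the same uniformly random vertex, can be coupled so that they agree throughout $[0,t]$ with probability at least $1-2tn^{-20}$.
\end{lemma}

\begin{proof}
Use the same Poisson clocks on the common edges. The walks agree until the walk on $G$ crosses an added edge. This walk is stationary, so the expected number of times it crosses any given edge during $[0,t]$ is $2t/n!$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cov}]
Let $G$ be a repair with $\lambda(G)\geq(1-\eta)\gamma$. For the walk on $G$, the covariance is at most $e^{-(1-\eta)\gamma t}\Var(f)$. If $t\leq n^7$, then by Lemma~\ref{lem:coupling}, passing to $\FS(X,Y)$ changes it by at most $4n^{-13}$. By the spectral theorem, the covariance is nonincreasing in $t$. Since $\gamma\geq n^{-5}$, it is at most $e^{-n^2/2}+4n^{-13}\leq n^{-10}$ for $t\geq n^7$; here we use that $n\geq2^C$ is large. For the last assertion, take the function from Proposition~\ref{prop:upper} and apply Jensen's inequality to its spectral measure, which has mean $\gamma$.
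\end{proof}

\section{Giant Components and Mixing}\label{sec:giant}

\subsection{Small components}

The first statement in Theorem~\ref{thm:giant} follows from the next proposition. Its proof is the standard subcritical argument for jigsaw percolation \cite{BCDS,BRSS}.

\begin{proposition}
Let $n\geq3$ and $r=\lceil3\log n\rceil$. If $X$ and $Y$ are $n$-vertex graphs with $\Delta(X)\Delta(Y)\leq n/(200\log n)$, then all but a $2/n$ fraction of the vertices of $\FS(X,Y)$ lie in components with at most $r^n$ vertices.
\end{proposition}

\begin{proof}
Given $\sigma$, call $S\subseteq V(X)$ \emph{doubly connected} if $X\vert_S$ and $Y\vert_{\sigma(S)}$ are both connected. Start with the partition of $V(X)$ into singletons, and repeatedly merge two parts whose union is doubly connected, until no such parts remain. Suppose that $\tau(S)=\sigma(S)$ for each final part $S$. Every friendly swap from $\tau$ takes place within a part, since otherwise two parts could be merged. Hence, the component of $\sigma$ has at most $\prod_S|S|!$ vertices. This is at most $r^n$ if all parts have size less than $r$.

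Otherwise, the process created a doubly connected set whose size $j$ lies in $[r,2r]$. An $n$-vertex graph of maximum degree $\Delta$ has at most $n(e\Delta)^j$ connected sets of size $j$. Since $2r\leq8\log n$, the probability that a random $\sigma$ has such a doubly connected set is at most
\[\sum_{j=r}^{2r}\frac{n^2(e^2\Delta(X)\Delta(Y))^j}{\binom nj}\leq n^2\sum_{j=r}^{2r}\left(\frac{e^2j\,\Delta(X)\Delta(Y)}{n}\right)^j\leq n^2\sum_{j\geq r}e^{-j}\leq\frac2n.\qedhere\]
\end{proof}

\subsection{Mixing from a typical vertex}

\begin{proof}[Proof of the remaining statements in Theorem~\ref{thm:giant}]
Let $G$ be the repair given by Proposition~\ref{prop:compare} with $\eta=1/4$. By Lemma~\ref{lem:doubling},
\[Q_G(f)\geq\beta\sum_jj\,\|f^{(j)}\|^2,\qquad\text{where }\beta=\frac{\gamma}{8\Gamma\log(2n)}.\]
Let $t_0=12(\log n)/\beta$. The min-max principle and (R3) give
\[\tr(e^{-2t_0L_G})-1\leq\sum_{j\geq1}n^{2j}e^{-2t_0\beta j}\leq2n^{-22}.\]
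Let $d_G(\sigma)$ be the total variation distance from uniform at time $t_0$ of the walk on $G$ started at $\sigma$. By the Cauchy--Schwarz inequality and the symmetry of $L_G$, we have $4d_G(\sigma)^2\leq n!\,e^{-2t_0L_G}(\sigma,\sigma)-1$. The average of $d_G(\sigma)$ over $\sigma$ is therefore at most $n^{-11}$.

If $C$ is large, then $t_0\leq(2/\eps)^C(\log n)^8/\gamma$. The hypothesis forces $(2/\eps)^C\leq n$. Since $(\log n)^8\leq n^3$ and $\gamma\geq n^{-5}$, we get $t_0\leq n^9$. By Lemma~\ref{lem:coupling}, the corresponding average distance for the walk on $\FS(X,Y)$ is at most $3n^{-11}\leq n^{-10}$. Markov's inequality shows that the distance is at most $n^{-5}$ for all but an $n^{-5}$ fraction of starting vertices. The distance cannot increase after time $t_0$, because the uniform distribution is stationary. Finally, a walk never leaves its component, so the component of any one of these starting vertices has at least $(1-n^{-5})n!$ vertices.
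\end{proof}

\section{Future Work}\label{sec:future}

Propositions~\ref{prop:low} and \ref{prop:upper} do not involve the ratio between the spectral gap and the maximum degree. This suggests that the product formula may hold under a weaker hypothesis.

\begin{question}
Is there a constant $C$ such that $\lambda^*(X,Y)=(1+o(1))\lambda(X)\lambda(Y)/n$ whenever $X$ is connected and $\delta(X)\min\{\lambda(Y),\lambda^+(Y)\}\geq n(\log n)^C$?
\end{question}

We have not optimized the powers of $\log n$. The factor $\log n$ in the degree hypothesis of Theorem~\ref{thm:giant} is a natural limit of our method, since below it the local puzzles can have isolated vertices with non-negligible probability.

\begin{question}
Fix $\eps>0$. Is there a constant $C$ such that $\FS(X,Y)$ has a component with $(1-o(1))n!$ vertices whenever $X$ is connected, $Y$ is an $\eps$-expander, and $\delta(X)\Delta(Y)\geq Cn$? Can the factor $(\log n)^8$ in Theorem~\ref{thm:giant} be reduced to $\log n$?
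\end{question}

When both graphs are nearly bipartite, parity creates a bottleneck that $\gamma$ does not measure.

\begin{problem}
Determine $\lambda^*(X,Y)$ asymptotically under the hypotheses of Theorem~\ref{thm:gap} with the condition on $\lambda^+(Y)$ removed. When $X$ and $Y$ are bipartite, decide whether the product formula holds on each parity class.
\end{problem}

\end{document}
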